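# Higgs instability of gapless color superconductors: its removal by temperature and by the color Coulomb energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** At zero temperature the gapless 2SC (g2SC) phase is unstable against modulations of the gap magnitude, and the electric Coulomb energy removes this Higgs instability only in part. Its fate at nonzero temperature, and in the gapless color-flavor-locked (gCFL) phase, was left open. We treat both questions analytically, in mean-field theory at leading order in $\Delta/\mu$. At any temperature, the 2SC or g2SC phase is stable against all static Higgs, Nambu-Goldstone and gauge fluctuations of all momenta if and only if the Meissner mass squared of gluons 4–7 is non-negative. When unpaired strange quarks are present, the cold g2SC phase is Higgs unstable for every mismatch and every Coulomb strength. In the gCFL phase, by contrast, the color Coulomb energy removes the Higgs instability at all momenta. We prove this for $2\Delta_0<M_s^2/\mu\le 2.1\Delta_0$ and $g\mu\ge15\Delta_0$, where $\Delta_0$ is the CFL gap.

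## I. Introduction

Neutrality and the strange quark mass $M_s$ separate the Fermi surfaces of the quarks that pair in a color superconductor [1]. When the mismatch $\delta\mu$ exceeds the gap $\Delta$, the homogeneous solutions are the g2SC phase [2] and the gCFL phase [3]. Gapless regions remain a feature of current model phase diagrams [4]. At $T=0$ both phases have imaginary Meissner masses [5,6].

A second instability, in the magnitude of the gap, was found by Iida and Fukushima [7] and by Giannakis, Hou, Huang and Ren [8,9]. Reference [9] computed the Higgs self-energy of two-flavor g2SC matter at $T=0$ and all momenta, including the Coulomb energy. It found numerically that the instability survives at any Coulomb strength if $\Delta<0.866\,\delta\mu$, and that a sufficiently strong Coulomb force removes it otherwise. That paper ended with two questions.

The first is to find the stability domain at $T\neq0$, taking all momenta of the Higgs and gluon fields into account. The Meissner masses and the homogeneous gap susceptibility at $T\ne0$ are known [10–12], and the momentum dependence of the gluon modes has been studied at $T=0$ [13]. But Ref. [9] cautioned that a zero-momentum test need not suffice, and Ref. [12] also left the finite-momentum check open. The closest result we know is a numerical study of the scalar two-point function of the Gross–Neveu model [14].

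The second is whether the color Coulomb energy can remove the Higgs instability of the gCFL phase completely. Homogeneous gap variations of that phase were examined in Ref. [3]. Its free energy near the onset was expanded in Ref. [15], and the Higgs mode of the gapped CFL phase was studied in Ref. [16]. We know of no finite-momentum analysis of the gCFL Higgs modes.

In this paper we settle the first question completely, within the weak-coupling approximation of Ref. [9]. We answer the second affirmatively on an explicit interval above the gCFL onset, where the bare instability is strongest. We do not decide it for the rest of the gCFL branch.

Section II sets up the model. Section III determines the stability domain of the two-flavor condensate at all temperatures. Section IV shows that strange quarks close the window $0.866\,\delta\mu<\Delta<\delta\mu$. Section V treats the gCFL phase, and Sec. VI summarizes. Technical steps are in the appendices. All decimal constants in the proofs are values of elementary expressions.

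## II. The gauged Nambu–Jona-Lasinio model at weak coupling

### A. The quark loop

We use the model of Refs. [3,9]: a contact attraction in the scalar antitriplet diquark channel, with the quarks coupled to gluons and the photon with strengths $g$ and $e$. Chiral and kaon condensates are omitted. The gaps, the mismatches, $T$ and the wave number $k$ are small compared with $\mu$, and we keep the leading order. The density of states of one color-flavor species is $\nu=\mu^2/\pi^2$.

For each direction $\mathbf n$ on the Fermi surface, two paired species have the Hamiltonian

$$
\mathcal H=\xi\rho_3+\Delta\rho_1+\delta\mu,\qquad \xi=-i\mathbf n\cdot\nabla ,
$$

where the $\rho_i$ are Pauli matrices in Nambu–Gor'kov space. A static perturbation $\sqrt2\,V\cos(\mathbf k\cdot\mathbf r)$ changes the free energy density at second order by

$$
\frac\nu2\Big\langle T\sum_n\int d\xi\;{\rm Tr}\,\big[G(\xi)\,V\,G(\xi+Q)\,V\big]\Big\rangle . \tag{1}
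$$

Here $G=(i\omega_n-\mathcal H)^{-1}$, $Q=\mathbf n\cdot\mathbf k$, and $\langle\cdots\rangle$ is the average over $\mathbf n$, so that $\langle Q^2\rangle=k^2/3$.

Let the two propagators have gaps $\Delta$ and $\Delta'$. Put $z=\omega_n+i\delta\mu$, $E=\sqrt{z^2+\Delta^2}$ and $E'=\sqrt{z^2+\Delta'^2}$, with positive real parts. Taking residues gives

$$
\frac12\int d\xi\,{\rm tr}\,[G\Gamma G'\Gamma]=\frac{\pi(E+E')}{EE'[(E+E')^2+Q^2]}\times
\begin{cases}
EE'-z^2+\Delta\Delta', &\Gamma=1,\\
EE'-z^2-\Delta\Delta', &\Gamma=\rho_3,\\
-EE'-z^2+\Delta\Delta', &\Gamma=\rho_1 .
\end{cases}\tag{2}
$$

Since $\xi$ is integrated first, the normal-state response must be added. It is $-\nu\phi^2/2$ for each species whose chemical potential is modulated by $\phi$, and zero for a vector potential.

A $\rho_3$ vertex between equal gaps can be removed by a phase rotation along $\mathbf n$. It therefore contributes only this normal-state term.

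### B. The Coulomb energy as a maximum

The functional $\Omega$ includes the term $-\frac12(\nabla A_0)^2$ for each gauge field, and it is concave in the potentials $A_0$. Gauss's law selects its maximum. The energy of a fluctuation, including the screened Coulomb energy, is therefore

$$
\mathcal F_2=\max_{\delta A_0}\Omega_2 , \tag{3}
$$

where the subscript denotes the second-order term. For one Higgs field $H$ and one potential, Eq. (3) is the expression $\frac12\tilde\Pi_HH^2$ of Ref. [9], with $\tilde\Pi_H=\Pi_H+\kappa^2/(k^2+m_D^2)$.

Equation (3) shows that any trial potential gives a lower bound on $\mathcal F_2$.

## III. The fluctuations of the two-flavor condensate at arbitrary temperature

### A. The quadratic free energy

Take any solution $\Delta>0$ of the gap equation at given $T$ and $\delta\mu$. Neutrality only fixes the value of $\delta\mu$, and $\mu_8=O(\Delta^2/\mu)$ is negligible. We use the unitary gauge, in which the Nambu-Goldstone fields are the longitudinal parts of the vector potentials.

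The vertices are as follows.

- The Higgs field $H$ has vertex $\rho_1$.
- The combination $\mathbf W=g\mathbf A^8/(2\sqrt3)+e\mathbf A/6$ has vertex $\mathbf n\cdot\mathbf W$ times the unit matrix.
- The vector potentials of the unbroken group have $\rho_3$ vertices and drop out.
- Gluons 4–7 connect a paired quark to a blue one, for which $\Delta'=0$.

Terms odd in $\mathbf n$ average to zero, and these include the $H$–$\mathbf W$ mixing. Using Eq. (2) and the gap equation, we find at $\delta A_0=0$

$$
\Omega_2=2\nu\Big\langle F(Q)\Big[\Big(1+\frac{Q^2}{4\Delta^2}\Big)H^2+(\mathbf n\cdot\mathbf W)^2\Big]\Big\rangle
+\frac{g^2\nu}{2}\sum_{a=4}^7\big\langle F_4(Q)(\mathbf n\cdot\mathbf A^a)^2\big\rangle+\Omega_{\rm mag}. \tag{4}
$$

Here $\Omega_{\rm mag}\ge0$ is the magnetic field energy, and

$$
F=\pi T\sum_n\frac{4\Delta^2}{E(4E^2+Q^2)},\qquad
F_4=\pi T\sum_n\frac{\Delta^2}{E[(E+\sqrt{z^2})^2+Q^2]} . \tag{5}
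$$

The coefficient of $H^2$ is one half of the function $\Pi_H(k)$ of Ref. [9].

### B. A common representation of the self-energies

Evaluate $\int d\xi\,(\xi+Q)\,(\xi^2+E^2)^{-1}[(\xi+Q)^2+E'^2]^{-1}$ once by residues and once with a Feynman parameter. Comparing the results gives

$$
\frac{2}{E[(E+E')^2+Q^2]}=\int_0^1\frac{\lambda\,d\lambda}{[\lambda E^2+(1-\lambda)E'^2+\lambda(1-\lambda)Q^2]^{3/2}} .
$$

Both kernels are therefore averages of the single real function

$$
N(v)=\pi T\sum_n\big[(\omega_n+i\delta\mu)^2+v\big]^{-3/2}. \tag{6}
$$

Explicitly,

$$
F=\Delta^2\!\int_0^1\! d\lambda\,N\big(\Delta^2+\lambda(1-\lambda)Q^2\big),\qquad
F_4=\frac{\Delta^2}{2}\!\int_0^1\!\lambda\,d\lambda\,N\big(\lambda\Delta^2+\lambda(1-\lambda)Q^2\big). \tag{7}
$$

At $Q=0$ we obtain the Meissner masses

$$
m_8^2=\frac{g^2\nu}{9}\Delta^2N(\Delta^2),\qquad
m_4^2=\frac{g^2\nu}{6\Delta^2}\int_0^{\Delta^2}vN(v)\,dv . \tag{8}
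$$

At $T=0$,

$$
N(v)=\frac1v\Big[1-\frac{\delta\mu\,\theta(\delta\mu^2-v)}{\sqrt{\delta\mu^2-v}}\Big], \tag{9}
$$

and Eq. (8) reproduces the masses of Ref. [5].

The function (9) changes sign only once. Appendix A proves that this remains true at every temperature:

$$
N(v)<0\ \text{ for } 0<v<v_0,\qquad N(v)>0\ \text{ for } v>v_0, \tag{10}
$$

for some finite $v_0(T,\delta\mu)\ge0$.

### C. The stability domain

**Result 1.** *For all $T\ge0$ and all $\delta\mu$:*

*(a) $\Pi_H(k)>0$ for all $k$ if and only if $m_8^2>0$.*

*(b) If $m_4^2\ge0$, then $m_8^2>0$, and $\mathcal F_2>0$ for every static fluctuation with $k\neq0$ that is not a pure gauge. If $m_4^2<0$, the state is unstable.*

For (a), suppose $N(\Delta^2)>0$. Every argument of $N$ in the first integral of Eq. (7) is at least $\Delta^2$, so $F(Q)>0$ for all $Q$ by Eq. (10). The converse follows from $\Pi_H(0)=4\nu\Delta^2N(\Delta^2)$.

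For (b), Eqs. (8) and (10) show that $m_4^2\ge0$ requires $v_0<\Delta^2$. Hence $m_8^2>0$ and $F>0$.

To treat $F_4$ at $Q\ne0$, put $v=\lambda[\Delta^2+(1-\lambda)Q^2]$ and $\lambda_1=\min(1,\Delta^2/Q^2)$. For $\lambda>\lambda_1$ we have $v-\Delta^2=(1-\lambda)(\lambda Q^2-\Delta^2)\ge0$, so the integrand of $F_4$ is positive there. On $0<\lambda<\lambda_1$, the variable $v$ increases from $0$ to $\Delta^2$, and

$$
\lambda\,d\lambda=w(v)\,v\,dv,\qquad
w=\frac{1}{[\Delta^2+(1-\lambda)Q^2]\,[\Delta^2+(1-2\lambda)Q^2]} .
$$

The weight $w$ is positive and strictly increasing, so $w(v)-w(v_0)$ has the sign of $N(v)$. The standard comparison for a function with one sign change then gives

$$
\frac{2F_4(Q)}{\Delta^2}\ge\int_0^{\Delta^2}w\,vN\,dv>w(v_0)\int_0^{\Delta^2}vN\,dv\ge0 .
$$

Thus Eq. (4) is positive, and by Eq. (3) the Coulomb energy can only increase it.

If $m_4^2<0$, a long-wavelength transverse $\mathbf A^4$ lowers the energy. Rotational symmetry prevents it from mixing with any $A_0$. This completes the proof.

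The stability domain asked for in Ref. [9] is therefore given by one inequality,

$$
\int_0^{\Delta^2}vN(v)\,dv\ge0 . \tag{11}
$$

Within our approximation, no finite-momentum instability lies inside the region where the Meissner masses are real. In particular, the Higgs instability is absent wherever the chromomagnetic one is, with or without a Coulomb force.

Reference [12] keeps higher orders in $\delta\mu/\mu$. It finds numerically that $m_4^2$ is the more restrictive of the two masses except at its weakest couplings. At leading order there is no exception.

## IV. Coulomb energy in the g2SC phase with strange quarks

Let $T=0$. Use units $\Delta=1$, and write $h=\delta\mu>1$, $s=\sqrt{h^2-1}$ and $q=Q/2$. An electrostatic potential modulates the mismatch by $b=\delta\mu_e/2$.

The color potentials do not mix with $H$ or $b$. For gluons 1–7 this follows from the unbroken $SU(2)$. The eighth has a $\rho_3$ vertex, and its normal-state mixing with the photon vanishes because its generator is traceless. Dropping the non-positive field and electron terms, we have

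$$
\frac{\Omega_2}{2\nu}\le\langle(1+q^2)F\rangle H^2+2\langle K\rangle Hb-\Big(3\sum_fe_f^2-\langle F\rangle\Big)b^2,\qquad
K=\frac1{2q}\ln\Big|\frac{s+q}{s-q}\Big| . \tag{12}
$$

The $e_f$ are the quark charges. The mixed loop $\langle K\rangle$ is $\pi/2$ times the function $K(k|\delta\mu)$ computed in Appendix B of Ref. [9].

For two flavors, $3\sum_fe_f^2=5/3$. Unpaired strange quarks with $M_s\ll\mu$ raise this number to $2$, and we now take that value.

Equations (7) and (9) give $F=f_0+f_2q^2+O(q^4)$, with

$$
f_0=1-\frac hs,\qquad f_0+f_2=\frac13\Big(1-\frac{h^3}{s^3}\Big).
$$

Also $K=1/s+q^2/(3s^3)+O(q^4)$. At $k=0$ the right side of Eq. (12) is largest at $b=\tau H$ with $\tau=1/(h+s)$, and its maximum is exactly zero.

The next order is obtained by evaluating at the same $b$. Using $2h=\tau^{-1}+\tau$ and $2s=\tau^{-1}-\tau$, the coefficient of $\langle q^2\rangle H^2$ is

$$
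\frac{1+\tau^2}{3}\Big(1-\frac{h^3}{s^3}\Big)-\tau^2\Big(1-\frac hs\Big)+\frac{2\tau}{3s^3}=-\frac{\tau(3-2\tau^2)}{3s}.
$$

Since $0<\tau<1$ and $\langle q^2\rangle=k^2/12$, we obtain the following.

**Result 2.** *With unpaired strange quarks, the g2SC phase at $T=0$ is Higgs unstable for every $0<\Delta<\delta\mu$ and all $e$ and $g$. With units restored,*

$$
\tilde\Pi_H(k)\le-\frac{\nu\,\tau(3-2\tau^2)}{9\,\Delta\,s}\,k^2+O(k^4),\qquad
s=\sqrt{\delta\mu^2-\Delta^2},\quad \tau=\frac{\Delta}{\delta\mu+s}. \tag{13}
$$

## V. Coulomb energy in the gCFL phase

### A. The mean-field solution

We remain at $T=0$. The gaps $\Delta_1,\Delta_2,\Delta_3$ pair $gs$–$bd$, $bu$–$rs$ and $rd$–$gu$ respectively [3]. We call these blocks 1, 2 and 3. The remaining species $(ru,gd,bs)$ form a block with Hamiltonian

$$
\mathcal H_3=(\xi-X)\rho_3+M\rho_1,\qquad
M=\begin{pmatrix}0&\Delta_3&\Delta_2\\ \Delta_3&0&\Delta_1\\ \Delta_2&\Delta_1&0\end{pmatrix},\qquad X={\rm diag}(x_1,x_2,x_3).
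$$

Put $m=M_s^2/2\mu$. A quark of color $a$ and flavor $f$ has effective chemical potential $\mu-e_f\mu_e+\phi_a-m\delta_{fs}$, where $\sum_a\phi_a=0$. The vector $x$ is the traceless part of these potentials for $(ru,gd,bs)$. We use $x$ and $\mu_e$ as the independent potentials. The mismatches of the three pair blocks are then

$$
h_1=m+\tfrac12(x_3-x_2),\qquad h_2=m-\mu_e+\tfrac12(x_3-x_1),\qquad h_3=h_2-h_1 .
$$

Up to a constant and the electron term,

$$
\frac\Omega\nu=\sum_\eta\Big\{C_0\Delta_\eta^2+\Delta_\eta^2\ln\Delta_\eta+\theta(|h_\eta|-\Delta_\eta)\Big[\Delta_\eta^2\,{\rm arsinh}\frac{s_\eta}{\Delta_\eta}-|h_\eta|s_\eta\Big]\Big\}-\frac{|x|^2}{4}+\omega_3 , \tag{14}
$$

where $s_\eta^2=h_\eta^2-\Delta_\eta^2$. The term $-|x|^2/4$ comes from the mean potentials of the pair blocks, and $\omega_3=-\frac14\int d\xi\,{\rm Tr}|\mathcal H_3|$. The constant $C_0$ absorbs the coupling and all cutoff terms. At $x=0$, $\omega_3=\frac12\sum_j\lambda_j^2\ln|\lambda_j|$, where the $\lambda_j$ are the eigenvalues of $M$. The CFL gap $\Delta_0$ obeys $C_0+1=-2\ln\Delta_0-\frac23\ln2$.

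If blocks 2 and 3 are gapped, Eq. (14) does not depend on $\mu_e$, and the electrons enforce $\mu_e=0$. Equation (14) is then also invariant under the reflection that exchanges the indices $2\leftrightarrow3$ and reverses the sign of $x$. We therefore seek a solution of the form

$$
\Delta_1=1,\qquad\Delta_2=\Delta_3=d,\qquad x=(0,y,-y),\qquad\mu_e=0,
$$

as was done for the current-carrying state in Ref. [15]. We check below that blocks 2 and 3 are indeed gapped. From here on $\Delta_1$ is the unit of energy, so $\Delta_0$ and $m$ are outputs.

Write

$$
D=\sqrt2\,d,\qquad\sinh t=\frac1{2D},\qquad h=h_1=m-y,\qquad s=s_1,\qquad\alpha={\rm arsinh}\,s,
$$

and restrict attention to the rectangle

$$
1\le d\le1.1,\qquad 0\le y\le0.135 . \tag{15}
$$

Appendix B shows that color neutrality gives

$$
0.849\,y\le s\le0.886\,y, \tag{16}
$$

so that $s<0.12$. It also shows that the gap equations are

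$$
2\ln\Delta_0+\tfrac23\ln2=\tfrac12\ln D+\tfrac12t\coth2t+\alpha+r_1=\ln(dD)+t\tanh t+r_2 . \tag{17}
$$

The remainders come from the $y$ dependence of $\omega_3$. They obey

$$
-0.001s\le r_1\le0.0027,\qquad -0.0015\le r_2\le0.001s .
$$

The second equality in Eq. (17) reads

$$
U(d)\equiv\tfrac32\ln d+\tfrac14\ln2+t\tanh t-\tfrac12t\coth2t=\alpha+r_1-r_2 . \tag{18}
$$

The function $U$ increases from $U(1)=0$ to $U(1.1)>0.130$, and $U(d)\le\frac32\ln d$. For $y>0$ the right side lies between $0.995s$ and $0.125$. The two sides of Eq. (18) are thus ordered oppositely on the edges $d=1$ and $d=1.1$. Hence the solutions connect the onset $(d,y)=(1,0)$, where $m=\Delta_0$, to the edge $y=0.135$.

Along this branch $d-1\ge\ln d\ge0.663s$, while

$$
h_2=h+\tfrac12y\le1+\tfrac12s^2+0.589s\le1+0.65s<d,\qquad h_3=\tfrac12y<d .
$$

So blocks 2 and 3 are gapped, as assumed.

The combination $\frac12\ln D+\frac12t\coth2t-\frac23\ln2$ increases from $0$ to $0.0413$ across the rectangle. The first equality in Eq. (17) then gives $1\le\Delta_0\le1.086$. At $y=0.135$ we have $m=h+y\ge1.1415>1.05\Delta_0$. The part of the branch inside the rectangle therefore covers

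$$
2\Delta_0<M_s^2/\mu\le2.1\Delta_0 . \tag{19}
$$

As a check, linearizing Eq. (17) gives $(d-1)/\ln\Delta_0=54/(51-4\ln2)$, in agreement with Eq. (15) of Ref. [15].

### B. The Higgs modes at all momenta

As in Ref. [9], the Higgs fields are the modulations $H_\eta$ of the three gap magnitudes. They mix only with the diagonal components of $A_0$. The diagonal phases and vector potentials are odd under time reversal, and the off-diagonal fields carry unbroken $U(1)$ charges. We write $H_\pm=(H_2\pm H_3)/\sqrt2$ and $|H|^2=\sum_\eta H_\eta^2$.

**Result 3.** *On the gCFL branch in the range (19), the Higgs instability is present if the color Coulomb energy is omitted, whatever the value of $e$. If the color Coulomb energy is included and $g\mu\ge15\Delta_0$, then for every $e$ and every $k$*

$$
\mathcal F_2\ge0.04\,\nu\,|H|^2 . \tag{20}
$$

For $\mu=500$ MeV and $\Delta_0=25$ MeV, the condition is $g\ge0.75$.

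To prove Eq. (20), we insert into Eq. (3) the purely color trial potential

$$
\delta\phi=\delta x=(0,-b,b),\qquad \delta\mu_e=0 .
$$

It gives $(\delta h_1,\delta h_2,\delta h_3)=(b,b/2,-b/2)$. We split $\Omega_2/\nu$ into six terms and bound each from below.

**1. Terms fixed by the gap equations.** Let $\omega$ be either $\Delta_\eta^2\ln\Delta_\eta$ or $\omega_3$ at $y=0$. From the second-order term of each $\omega$ we split off $\sum_\eta H_\eta^2\,\partial\omega/\partial(\Delta_\eta^2)$. By Eq. (17), these pieces and $C_0|H|^2$ add up to

$$
-(\alpha+r_1)H_1^2-r_2(H_2^2+H_3^2)\ge-0.123H_1^2-0.002(H_+^2+H_-^2).
$$

**2. The pair blocks with only their lower branches filled.** By Eq. (2), each block gives

$$
\Big\langle\Big(1+\frac{Q^2}{4\Delta_\eta^2}\Big)F\Big\rangle H_\eta^2-\langle1-F\rangle\,\delta h_\eta^2 ,
$$

where $F$ is Eq. (7) with $N=1/v$. Jensen's inequality gives $F\ge(1+Q^2/6\Delta_\eta^2)^{-1}$. The sum over blocks is therefore at least

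$$
|H|^2-\frac{k^2}{18}\sum_\eta\delta h_\eta^2=|H|^2-\frac{k^2b^2}{12} .
$$

**3. The three-species block at $y=0$, together with $-|x|^2/4$.** By Appendix B this is at least

$$
H_1^2+H_+^2-0.439\,(H_1-H_+/D)^2-(0.876+0.0535k^2)\,b^2 . \tag{21}
$$

**4. The dependence of that block on $y$.** By Appendix B its absolute value is, uniformly in $k$, at most

$$
|b|\,(0.325|H_1|+0.191|H_+|)+0.032\,(|H|^2+b^2). \tag{22}
$$

**5. The unpaired quarks of block 1.** By Appendix C their contribution is at least

$$
-\Big(\frac{\pi^2h}{2k}+s\Big)(H_1-b)^2-0.34\,s^3(H_1+b)^2 . \tag{23}
$$

This is the only singular term, and its singular part depends only on $H_1-b$.

**6. The color electric field.** It contributes

$$
-\frac{k^2|\delta\phi|^2}{g^2\nu}=-\frac{2\pi^2k^2b^2}{g^2\mu^2}\ge-0.0878\,k^2b^2 .
$$

Now set $b=\tau H_1$ with $0\le\tau\le1$. The terms mixing $H_1$ and $H_+$ are bounded by

$$
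(0.621+0.191)|H_1H_+|\le0.1H_1^2+1.65H_+^2 ,
$$

and the last term of Eq. (23) is bounded by $0.003H_1^2$. Adding the six terms gives

$$
\frac{\mathcal F_2}{\nu}\ge B\,H_1^2+0.09H_+^2+0.96H_-^2,
$$

$$
B=1.303-0.325\tau-(0.908+0.225k^2)\tau^2-\Big(\frac{4.971}{k}+0.12\Big)(1-\tau)^2 .
$$

Choose $\tau=1/(1+0.45k)$. Then

$$
B\ge\frac{0.07+0.019k+0.014k^2}{(1+0.45k)^2}>0.04 .
$$

The last inequality holds because $0.03-0.017k+0.0059k^2$ has no real zero. This proves Eq. (20).

Suppose instead that the color potentials are frozen. An electrostatic potential then gives $\delta h_1=0$ and $\delta x\propto(2,-1,-1)$. This $\delta x$ is odd under the reflection of Sec. V A, so it does not mix with $H_1$.

As $k\to0$, block 1 contributes $1-h/s<-7$ to the coefficient of $H_1^2$. The three-species block contributes less than $1$, by Eqs. (22) and (B4). The coefficient is negative, which proves the first statement of Result 3.

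### C. A marginally gapless $bu$–$rs$ mode

At leading order, block 2 is gapped only by a small margin. In the numerical solution of Ref. [3] at $\mu=500$ MeV, which contains higher orders in $\Delta/\mu$, it is marginally gapless. That would make $H_2$ singular as well. We now show that near the onset the stability survives a second singular mode, provided $e\mu\ge6\Delta_0$ and $g\mu\ge40\Delta_0$.

Take the limiting background $d=1$, $y=0$, $s_1,s_2\to0^+$. Add $\delta\mu_e=b/2-b'$ to the trial potential at fixed $\delta x$. Then

$$
\delta h=(b,\,b',\,b'-b),\qquad |\delta\phi|^2=2b^2+\tfrac23\delta\mu_e^2 .
$$

By Appendix B, the regular Higgs terms are at least $(\frac53-\frac49\ln2)|H|^2>1.358|H|^2$. The regular potential terms subtract at most

$$
(0.859+0.024k^2)b^2+\frac{k^2}{18}|\delta h|^2+\frac{k^2}{\nu}\Big(\frac{\delta\mu_e^2}{2e^2}+\frac{|\delta\phi|^2}{g^2}\Big)\le(0.859+0.38k^2)(b^2+b'^2).
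$$

Here we used $|\delta h|^2\le3(b^2+b'^2)$ and $\delta\mu_e^2\le\frac54(b^2+b'^2)$.

Apply Eq. (23) to both blocks, and choose $(b,b')=(H_1,H_2)/(1+0.54k)$. The total subtracted is at most

$$
\frac{0.859+1.44k+0.38k^2}{(1+0.54k)^2}\,(H_1^2+H_2^2)\le1.34\,|H|^2 .
$$

Hence $\mathcal F_2\ge0.018\,\nu|H|^2$.

For this trial potential, every bound used is continuous in the background, uniformly in $k$. For the three-species block this follows from Eq. (B5). The leading-order form $\mathcal F_2$ is therefore positive at all momenta on every background close enough to the onset, whether block 2 is gapped or gapless.

## VI. Summary and outlook

For two-flavor pairing, the Higgs and magnetic self-energies are averages of one function $N(v)$, which changes sign at most once. The complete static stability domain is therefore $m_4^2\ge0$ at every temperature.

At $T=0$ in three-flavor matter, the Coulomb energy distinguishes the two gapless phases. It never cures the g2SC phase, because the unpaired quarks screen the electric field too well. Near its onset the gCFL phase is cured at all momenta. There the gapless mode couples to a color potential, and the gapped quarks supply additional stiffness.

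These results concern small static fluctuations, in mean-field theory at leading order in $\Delta/\mu$. They do not exclude a first-order transition to an inhomogeneous state. The cold gCFL phase also remains chromomagnetically unstable [6]. Result 3 shows that in the range (19) this instability is not accompanied by one in the gap magnitudes. This is consistent with its proposed resolution by a Goldstone current with uniform gap magnitudes [15].

The upper end of the range (19) comes from our estimates and is not a phase boundary. Whether Higgs stability persists along the whole gCFL branch remains open.

## Appendix A: The sign of $N(v)$

For $T=0$, Eq. (10) follows from Eq. (9). Let $T>0$, and put $\beta=\sqrt v/T$ and $C=\cosh(\delta\mu/T)$. Define

$$
\psi(v)=2T\sum_n\frac1{z^2+v}=\frac{\sinh\beta}{T\beta\,(\cosh\beta+C)}>0 ,
$$

$$
R(v)=\frac1{\psi(v)}=T\Big[\beta\coth\beta+C\frac{\beta}{\sinh\beta}\Big].
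$$

With primes denoting $d/dv$, we have $R'=T\,p\,(r-C)$, where

$$
p=-\Big(\frac\beta{\sinh\beta}\Big)',\qquad
r=\frac{\sinh\beta\cosh\beta-\beta}{\beta\cosh\beta-\sinh\beta}
=\frac{\sum_{j\ge1}4^j\beta^{2j+1}/(2j+1)!}{\sum_{j\ge1}2j\,\beta^{2j+1}/(2j+1)!}.
$$

The product $\beta/\sinh\beta=\prod_{j\ge1}[1+v/(j\pi T)^2]^{-1}$ is decreasing and log-convex in $v$. Hence $p$ is positive and decreasing. The coefficient ratios $4^j/2j$ increase with $j$, so $r$ increases strictly, from $2$ to infinity.

It follows that $R'<0$ below some $v_*\ge0$ and $R'>0$ above it. Moreover $R'$ is strictly increasing on $[0,v_*]$. Consequently, for $v<v_*$ and $\xi\neq0$,

$$
R(v+\xi^2)-R(v)-\xi^2R'(v)>0 . \tag{A1}
$$

Integrating term by term in the Matsubara sum gives

$$
N(v)=\int_0^\infty\! d\xi\,\frac{\psi(v)-\psi(v+\xi^2)}{\xi^2},\qquad
\frac23N'(v)=\int_0^\infty\! d\xi\,\frac{\psi(v)-\psi(v+\xi^2)+\xi^2\psi'(v)}{\xi^4}.
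$$

For $v\ge v_*$ the function $\psi$ decreases, so $N>0$. For $v<v_*$, the two formulas combine to give

$$
\frac23N'-\frac{\psi'}{\psi}N=\int_0^\infty\frac{d\xi}{\xi^4}\,\psi(v)\,\psi(v+\xi^2)\big[R(v+\xi^2)-R(v)-\xi^2R'(v)\big] .
$$

The right side is positive by Eq. (A1). So $N'>0$ at any zero of $N$, and there is at most one zero. This proves Eq. (10).

## Appendix B: The $(ru,gd,bs)$ block

**Propagators.** Use the basis $|1\rangle=(1,0,0)$ and $|\pm\rangle=(0,1,\pm1)/\sqrt2$. The vector $|-\rangle$ is an eigenvector of $M$ with eigenvalue $-\Delta_1$. On $|1\rangle,|+\rangle$ we have $M_{11}=0$, $M_{1+}=D$ and $M_{++}=\Delta_1$. The other two eigenvalues are thus $\pm De^{\pm t}$, with $\sinh t=\Delta_1/2D$. The matrix $X$ has only the elements $X_{+-}=X_{-+}=y$.

Put $u=\omega^2+\xi^2$ and $Z=1+D^2/u$. For $\Delta_1=1$, the entries we need of the propagator $G_0$ at $y=0$ are

$$
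g_-=(i\omega-\xi\rho_3+\rho_1)^{-1},\quad
g_+=[Z(i\omega-\xi\rho_3)-\rho_1]^{-1},\quad
g_{1+}=D(i\omega-\xi\rho_3)^{-1}\rho_1g_+ .
$$

We have $\|g_+\|^2=u/[(u+D^2)^2+u]$. Since $D^2\ge2$, the operator norms obey

$$
\|G_0\|=\|g_-\|=\frac1{\sqrt{u+1}},\quad
\|g_+\|\le\frac1{\sqrt{u+5}},\quad
\|g_-\|\,\|g_+\|\le\frac1{u+3},\quad
\|g_{1+}\|\le\frac D{u+2}. \tag{B1}
$$

The expansion of $G$ in powers of $y$ therefore converges for $y<1$. Because $\mathcal H_3$ counts each species twice, Eq. (1) carries an extra factor $\frac12$ for this block.

**Homogeneous free energy.** At $y=0$,

$$
\omega_3=\tfrac12\big[\Delta_1^2\ln\Delta_1+(\Delta_1^2+2D^2)\ln D\big]+D^2t\sinh2t . \tag{B2}
$$

Its derivatives with respect to $\Delta_1^2$ and $D^2$ are

$$
\tfrac12\big[1+\ln(\Delta_1D)+t\coth2t\big]\qquad\text{and}\qquad\tfrac12+\ln D+t\tanh t .
$$

These give Eq. (17), where $r_1$ and $r_2$ are the same derivatives of $\omega_3(y)-\omega_3(0)$.

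The function $\omega_3$ is even in $y$. Its $y^2$ term is

$$
y^2\int\frac{d\xi\,d\omega}{2\pi}\,\frac{Z(\xi^2-\omega^2)+\Delta_1^2}{(u+\Delta_1^2)(Z^2u+\Delta_1^2)},
$$

integrated over the strip $|\xi|<\Lambda$. The part containing $\xi^2-\omega^2$ vanishes on any disk centered at the origin. The rest of the strip gives $-\frac{y^2}{2\pi}\int_0^{2\pi}\cos2\theta\,\ln|\cos\theta|\,d\theta=-y^2/2$. Including $-|x|^2/4$, the total is $-cy^2$, where

$$
c=1-\frac J2,\qquad
J=\int_0^\infty\frac{\Delta_1^2\,u\,du}{(u+\Delta_1^2)[(u+D^2)^2+\Delta_1^2u]} . \tag{B3}
$$

The denominator factorizes as $\prod_j(u+\lambda_j^2)$, so the integral is elementary. It decreases from $\frac89\ln2-\frac13$ at $d=1$ to $0.2483$ at $d=1.1$. Thus $0.8586\le c\le0.876$. The value $c=(21-8\ln2)/18$ at $d=1$ agrees with the CFL Debye mass [17].

For the higher orders, note that $\partial\mathcal H_3/\partial\Delta_\eta$ and $\partial\mathcal H_3/\partial y$ have trace norm $4$. The term of order $y^n$ in either first derivative of $\omega_3$ is then bounded by

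$$
y^n\int_0^\infty du\,(u+1)^{-(n+1)/2}=\frac{2y^n}{n-1}.
$$

The neutrality condition $\partial\Omega/\partial y=0$ therefore gives $|s-cy|\le0.51y^3$, which implies Eq. (16).

The function $J$ is homogeneous of degree zero and decreases with $D$, and $J/\Delta_1^2$ decreases with $\Delta_1$. At order $y^2$ this gives $0\le r_1=-D^2r_2\le Jy^2/2$. The higher orders change each $r_\eta$ by at most $0.34y^4\le0.001s$. The bounds stated below Eq. (17) follow.

**Fluctuations at $y=0$.** Here $H$ and $b$ do not mix, because the free energy is even in $x$. We apply Eq. (2) in the eigenbasis of $M$, with $z=\omega$ real.

For $\Gamma=\rho_1$ the last factor of Eq. (2) is non-positive. The Higgs terms are therefore smallest at $k=0$. After the subtraction made in term 1 of Sec. V B, Eq. (B2) gives at $k=0$

$$
H_1^2+H_+^2-\zeta\,(H_1-H_+/D)^2,\qquad
\zeta=\frac12-\frac12\tanh t\,\frac{d}{dt}(t\coth2t). \tag{B4}
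$$

The coefficient $\zeta$ increases from $0.4276$ at $d=1$ to $0.4388$ at $d=1.1$.

For $H_-$ we use the representation

$$
\omega_3=-\frac14\int du\,\ln\Big[u\Big(u+\sum_\eta\Delta_\eta^2\Big)^2+4\Delta_1^2\Delta_2^2\Delta_3^2\Big].
$$

At fixed $\Delta_2^2+\Delta_3^2$ it is convex in $\Delta_2^2-\Delta_3^2$. The subtracted $H_-^2$ term is therefore non-negative. At $d=1$, permutation symmetry makes its coefficient equal to the lower eigenvalue of Eq. (B4), which is $\frac23-\frac49\ln2$.

The $b^2$ term consists of the normal-state value $-\frac32b^2$ and the $\rho_3$ loops. These loops are non-negative, and at $Q=0$ they sum to $(\frac32-c)b^2\le0.642b^2$. At $Q\ne0$ each integrand is multiplied by

$$
\frac{(E+E')^2}{(E+E')^2+Q^2}\ge1-\frac{Q^2}{4}.
$$

Averaging over directions gives Eq. (21).

At $d=1$ only the loops between the eigenvalues $-1$ and $2$ are nonzero. Then $E+E'\ge3$, and the coefficient $0.0535$ improves to $0.024$, as used in Sec. V C.

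**Dependence on $y$.** The fluctuation vertex has ${\rm Tr}\,V^2=4(|H|^2+b^2)$. The bounds (B1) decrease with $u$. For non-negative, radially decreasing functions, the integral $\int f_1(\xi,\omega)f_2(\xi+Q,\omega)\,d\xi\,d\omega$ is largest at $Q=0$. Hence, for every $Q$, the term of order $y^n$ in the loop is bounded by

$$
\frac{n+1}{8}\,y^n\,{\rm Tr}\,V^2\int_0^\infty\frac{du}{(u+1)^{1+n/2}}=\frac{n+1}{n}\,y^n\,(|H|^2+b^2). \tag{B5}
$$

The same bound holds for any constant change of $\mathcal H_3$ of norm $y<1$. For $y\le0.135$, the sum over $n\ge2$ is below $0.032(|H|^2+b^2)$.

We treat $n=1$ more accurately. The reflection symmetry decouples $H_-$ from the other fields, and the $H_-^2$ term is even in $y$, so we may drop $H_-$. The vertex $b$ connects $|+\rangle$ with $|-\rangle$, $H_+$ connects $|1\rangle$ with $|+\rangle$, and $H_1$ is diagonal on $|\pm\rangle$.

The first-order correction to $G$ has entries $(-,+)$ and $(-,1)$, of norms $y\|g_-\|\|g_+\|$ and $y\|g_-\|\|g_{1+}\|$, together with their transposes. Closing the loop gives the bound

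$$
y|b|\int_0^\infty\! du\,\Big\{\frac{|H_1|}{u+3}\Big[\frac1{\sqrt{u+1}}+\frac1{\sqrt{u+5}}\Big]+\frac{D|H_+|}{u+2}\Big[\frac1{u+3}+\frac1{\sqrt{(u+1)(u+5)}}\Big]\Big\}.
$$

The coefficient of $y|bH_1|$ is

$$
\sqrt2\arctan\sqrt2+\frac1{\sqrt2}\ln\frac{\sqrt5+\sqrt2}{\sqrt5-\sqrt2}<2.406 .
$$

The coefficient of $y|bH_+|$ is at most $D(\ln\frac32+\frac12)<1.41$. With $y\le0.135$ this gives Eq. (22).

## Appendix C: The unpaired quarks

Let $\epsilon=\sqrt{\xi^2+1}$. In block 1 the upper branch, of energy $\epsilon-h$, is occupied for $|\xi|<s$. In second-order perturbation theory this has two effects. It forbids some transitions from the lower branch, which raises the energy and may be dropped in a lower bound. It also allows transitions within the upper branch, which contribute

$$
-\frac1{2k}\iint d\xi\,d\xi'\,\frac{|V_{\xi\xi'}|^2}{\epsilon'-\epsilon},\qquad |\xi|<s<|\xi'|,\quad|\xi'-\xi|<k .
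$$

With $\tan\vartheta=\xi$, the matrix element of $V=H_1\rho_1-b$ is

$$
V_{\xi\xi'}=(H_1-b)\cos\frac\vartheta2\cos\frac{\vartheta'}2-(H_1+b)\sin\frac\vartheta2\sin\frac{\vartheta'}2 .
$$

Enlarge the integration domain by replacing $|\xi'-\xi|<k$ with $|\xi'|-|\xi|<k$. The cross term in $|V_{\xi\xi'}|^2$ is odd in $\xi$ and now cancels. Using $\sin^2(\vartheta/2)\le(\epsilon-1)/2$, the contribution is at least $-L_0(H_1-b)^2-L_1(H_1+b)^2$, where

$$
L_0=\frac2k\int_{\mathcal D}\frac{d\xi\,d\xi'}{\epsilon'-\epsilon},\qquad
L_1=\frac1{2k}\int_{\mathcal D}d\xi\,d\xi'\,\frac{(\epsilon-1)(\epsilon'-1)}{\epsilon'-\epsilon}.
$$

The domain is $\mathcal D=\{0<\xi<s<\xi'<\xi+k\}$, and its area is at most $sk$. On $\mathcal D$,

$$
\frac1{\epsilon'-\epsilon}=\frac{2\epsilon}{\xi'^2-\xi^2}+\frac1{\epsilon+\epsilon'}\le\frac{2h}{\xi'^2-\xi^2}+\frac12 .
$$

We bound the integral of $(\xi'^2-\xi^2)^{-1}$ over $\mathcal D$ in two ways. Extending $\xi'$ to infinity gives $\pi^2/8$. Alternatively, $\xi+\xi'>s$ and $\int_{\mathcal D}(\xi'-\xi)^{-1}\le k$ give $k/s$. Therefore

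$$
L_0\le s+\min\Big(\frac{\pi^2h}{2k},\frac{4h}s\Big).
$$

Finally, write $\epsilon'-1=(\epsilon'-\epsilon)+(\epsilon-1)$ and use $\epsilon-1\le\xi^2/2$. For $s\le0.12$ this gives

$$
L_1\le\frac{s^3}{12}+\frac{s^4}{16}L_0\le\frac{s^3}4\Big(\frac13+h+\frac{s^2}4\Big)\le0.34\,s^3 ,
$$

which proves Eq. (23).

## References

[1] M. G. Alford, A. Schmitt, K. Rajagopal and T. Schäfer, Rev. Mod. Phys. **80**, 1455 (2008), arXiv:0709.4635.

[2] I. Shovkovy and M. Huang, Phys. Lett. B **564**, 205 (2003), hep-ph/0302142.

[3] M. Alford, C. Kouvaris and K. Rajagopal, Phys. Rev. D **71**, 054009 (2005), hep-ph/0406137.

[4] H. Gholami, M. Hofmann and M. Buballa, arXiv:2608.27677.

[5] M. Huang and I. A. Shovkovy, Phys. Rev. D **70**, 094030 (2004), hep-ph/0408268.

[6] R. Casalbuoni, R. Gatto, M. Mannarelli, G. Nardulli and M. Ruggieri, Phys. Lett. B **605**, 362 (2005), hep-ph/0410401; K. Fukushima, Phys. Rev. D **72**, 074002 (2005), hep-ph/0506080.

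[7] K. Iida and K. Fukushima, hep-ph/0603179.

[8] I. Giannakis, D. Hou, M. Huang and H.-c. Ren, hep-ph/0606178.

[9] I. Giannakis, D. Hou, M. Huang and H.-c. Ren, *Inhomogeneity driven by Higgs instability in gapless superconductor*, hep-ph/0609098.

[10] M. Alford and Q. Wang, J. Phys. G **31**, 719 (2005), hep-ph/0501078.

[11] O. Kiriyama, hep-ph/0608109 and hep-ph/0609185.

[12] L. He, M. Jin and P. Zhuang, hep-ph/0610121.

[13] E. V. Gorbar, M. Hashimoto, V. A. Miransky and I. A. Shovkovy, hep-ph/0602251.

[14] A. Koenigstein, L. Pannullo, S. Rechenberger, M. J. Steil and M. Winstel, arXiv:2112.07024.

[15] A. Gerhold and T. Schäfer, hep-ph/0603257.

[16] R. Anglani, M. Mannarelli and M. Ruggieri, arXiv:1101.4277.

[17] D. T. Son and M. A. Stephanov, Phys. Rev. D **61**, 074012 (2000), hep-ph/9910491.
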